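# The Scree Law of Random Matrix Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** When Singular Value Decomposition is applied to an ensemble of raw spectra, the partial variances are observed to decay as $1/k^2$ for Poisson levels and as $1/k$ for the Gaussian Orthogonal Ensemble. We prove both laws, with their amplitudes, for all large mode indices $k$ that are small compared with the number of levels $N$ and the number of spectra $M$. The $1/k$ law holds for every Gaussian $\beta$-ensemble. It carries an additive term $\log(N/k)/M$, so it does depend on the ensemble size. The proof rests on a new variance inequality, valid for all $N$ and $\beta$, that bounds the partial sums of the covariance eigenvalues by harmonic numbers.

---

Random Matrix Theory describes level fluctuations that become visible only after the smooth level density has been removed [1], and an inaccurate unfolding can distort them [2]. Fossion, Torres Vargas and López Vieyra [3] avoided this step by applying Singular Value Decomposition (SVD) directly to an ensemble of ordered spectra. They found numerically two monotonic trend modes, followed by oscillating modes whose partial variances form a scree diagram

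$$\lambda_k\propto 1/k^{\gamma},\tag{1}$$

with $\gamma=2$ for Poisson spectra and $\gamma=1$ for the Gaussian Orthogonal Ensemble (GOE), independently of the ensemble size. The method has since been applied to disordered ensembles and networks [4], and to disordered metals and many-body systems [5]. To our knowledge, eq. (1) has not been proved for the GOE, although several related problems are solved. The Fourier power spectrum of *unfolded* levels is known in detail [6]. In the harmonic approximation, the normal modes of the Gaussian ensembles have variances exactly proportional to $1/k$ [7], and this approximation becomes exact when the Dyson index $\beta$ tends to infinity at fixed matrix size [8]. At finite $\beta$ there are central limit theorems for finitely many linear statistics or levels [9], but these do not control a growing number of covariance eigenvalues. The optimal Poincaré inequality [10] controls the largest one. This article has two aims. The first is to determine the covariance of the raw levels at finite $\beta$, on all scales much longer than the level spacing. The second is to deduce the singular values of a finite ensemble, which turns eq. (1) into a theorem with explicit amplitudes and a finite-sample correction.

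We treat Poisson spectra and Gaussian $\beta$-ensembles, where $\beta=1,2,4$ correspond to the orthogonal, unitary and symplectic cases. All results are analytical. We state them first and then derive them in the same order. The letter $A$ denotes an absolute constant that may change from line to line, $A'$ denotes a constant that may depend on the fixed parameters of the model, and $a\sim b$ means $a/b\to1$.

---

Let $x_1<\dots<x_N$ be the levels $x_n=E(n)$ of one spectrum. We retain those in a window $W=\{n:\alpha N<n\le\alpha'N\}$, with $\alpha<\alpha'$ fixed. The retained levels of $M$ independent spectra form the rows of a matrix $\mathbf X$. With $s_k$ the $k$th largest singular value, the partial variances per realization are

$$\lambda_k=s_k(\mathbf X)^2/M .$$

We write $\Lambda_1\ge\Lambda_2\ge\dots$ for the eigenvalues of the covariance matrix of $(x_n)_{n\in W}$.

In the Poisson case, the levels are an ordered independent sample from a log-concave density that is continuously differentiable inside its support, for example a Gaussian. We require $0<\alpha<\alpha'<1$. If $Q$ is the quantile function, the window has energy width $\Delta=Q(\alpha')-Q(\alpha)$.

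In the Gaussian $\beta$-ensemble, the ordered levels have density proportional to $e^{-V}$, where

$$V(x)=\frac{\beta N}{4}\sum_n x_n^2-\beta\sum_{n<l}\log(x_l-x_n).\tag{2}$$

Here any $0\le\alpha<\alpha'\le1$ is allowed. We put

$$\sigma^2=\frac{2}{\beta N},\qquad \eta=\frac{1+1/\beta}{N},\qquad H_k=\sum_{j=1}^k\frac1j .$$

For a given spectrum $x$, let $\phi_1(x),\dots,\phi_N(x)$ be the orthonormal basis of $\mathbb R^N$ obtained by applying Gram–Schmidt to the vectors $(x_n^{k-1})_{n}$, $k=1,\dots,N$.

**(I)** *For all $N$, all $\beta>0$ and every Lipschitz function $F$ of the ordered levels,*

$$\operatorname{Var}F\le\sigma^2\,\mathbb E\sum_{k=1}^N\frac{(\phi_k\cdot\nabla F)^2}{k}.\tag{3}$$

*For the complete spectrum,*

$$H_k-A(k\eta)^{1/24}\le\frac{\Lambda_1+\dots+\Lambda_k}{\sigma^2}\le H_k,\tag{4}$$

*where the upper bound holds for all $k$ and the lower bound for $k\eta\le1$.*

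Dropping the factors $1/k$ in eq. (3) gives the Poincaré inequality of ref. [10].

To describe the modes, let $\rho$ be the semicircle law on $[-2,2]$. In the variable $y=2\cos\theta$ we have $d\rho=\frac2\pi\sin^2\theta\,d\theta$, and the Chebyshev polynomials $u_j(y)=\sin j\theta/\sin\theta$, $j\ge1$, form an orthonormal basis of $L^2(\rho)$. Divide $[-2,2]$ into consecutive cells $I_1,\dots,I_N$ of mass $1/N$, and represent the spectrum by the step function $T$ equal to $x_n$ on $I_n$. Define

$$\delta=\frac{\sqrt N}{\sigma}(T-\mathbb ET),\qquad \mathcal C=\mathbb E[\delta\otimes\delta],\qquad \mathcal K=\sum_{j\ge1}\frac{u_j\otimes u_j}{j}.$$

In the orthonormal system $\sqrt N\,\mathbf 1_{I_n}$, the operator $\sigma^2\mathcal C$ is exactly the covariance matrix of the levels. The window corresponds to the interval $\bigcup_{n\in W}I_n$. Let $\Theta$ be its length in the variable $\theta$, let $P$ be multiplication by its indicator, and let $\kappa_k$ be the eigenvalues of $P\mathcal KP$. For the complete spectrum, $\Theta=\pi$ and $\kappa_k=1/k$.

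**(II)** *For all $N$, $\beta$ and $k$ with $k\eta\le1$,*

$$s_k(\mathcal C-\mathcal K)\le A\,\frac{(k\eta)^{1/96}}{k}.\tag{5}$$

*Whenever $k\eta\to0$, with $k$ and $\beta$ allowed to depend on $N$,*

$$\Lambda_k\sim\sigma^2\kappa_k,\qquad\text{where}\quad \frac{\Theta}{\pi k}\le\kappa_k\le\frac{\Theta}{\pi(k-2)}\tag{6}$$

*and the last inequality requires $k\ge3$.*

**(III)** *Let $k\to\infty$ with $k/N\to0$ and $k/M\to0$. Then, in probability,*

$$\lambda_k\sim\frac{\Delta^2}{\pi^2k^2}\qquad\text{(Poisson)},\tag{7}$$

$$\lambda_k\sim\frac{2\Theta}{\pi\beta N}\left(\frac1k+\frac{\log(N/k)}{M}\right)\qquad\text{(Gaussian, fixed }\beta>0).\tag{8}$$

No relation between $M$ and $N$ is assumed.

---

We begin with eq. (3). The density $e^{-V}$ vanishes when two levels meet, and its gradient is integrable. Hence

$$\mathbb E[\zeta\cdot\nabla V]=\mathbb E[\operatorname{div}\zeta]\tag{9}$$

for every locally Lipschitz field $\zeta$ on $\mathbb R^N$ that grows at most polynomially together with its derivatives. For a symmetric polynomial $G$, this gives $\sigma^2\mathbb E[\nabla F\cdot\nabla G]=\mathbb E[F\,\mathcal LG]$, with

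$$\mathcal LG=x\cdot\nabla G-\frac2N\sum_{n<l}\frac{\partial_nG-\partial_lG}{x_n-x_l}-\sigma^2\nabla^2G .$$

The spectrum of $\mathcal L$ is known [10,11], and we recall the argument. Let $\mathcal P_d$ be the space of symmetric polynomials of degree at most $d$. The symmetric operator $\mathcal L-d$ maps $\mathcal P_d$ into $\mathcal P_{d-1}$, so $\mathcal L=d$ on the orthogonal complement of $\mathcal P_{d-1}$ in $\mathcal P_d$. Because of the Gaussian tails, these eigenspaces span the square-integrable functions of the ordered levels. Let $F_d$ be the component of $F$ in the $d$th eigenspace.

If $G$ runs through orthonormal eigenfunctions with eigenvalues $d\ge1$, the fields $\sigma\nabla G/\sqrt d$ are orthonormal. The coefficient of $\sigma\nabla F$ along such a field is $\sqrt d\,\mathbb E[FG]$. The projection of $\sigma\nabla F$ on the space of fields $\nabla\mathcal P_p$ therefore has squared norm $\sum_{d\le p}d\,\mathbb EF_d^2$.

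The new observation is that this large space is at most $p$-dimensional *at each point* $x$. Every $G\in\mathcal P_p$ is a polynomial in the power sums of order at most $p$, so $\nabla G(x)$ is a combination of the vectors $(x_n^{k-1})_n$ with $k\le p$. Thus $\nabla\mathcal P_p$ is contained in the space of fields that lie pointwise in the span of $\phi_1(x),\dots,\phi_{\min(p,N)}(x)$. Projecting on the larger space gives

$$\sum_{d\le p}d\,\mathbb EF_d^2\le\sigma^2\,\mathbb E\sum_{k\le\min(p,N)}(\phi_k\cdot\nabla F)^2 .$$

Multiply by $1/[p(p+1)]$ and sum over $p\ge1$. Since $\sum_{p\ge d}1/[p(p+1)]=1/d$, the result is eq. (3).

For linear $F$, eq. (3) bounds the covariance matrix, as a quadratic form, by $\sigma^2\mathbb E\sum_k\phi_k\phi_k^T/k$. The matrix under the expectation always has eigenvalues $1,\frac12,\dots,\frac1N$. Its trace over any $k$-dimensional subspace is at most $H_k$, which proves the upper bound in eq. (4).

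---

To show that this bound is nearly attained, we first check that the spectrum is rarely much more compressed than the semicircle. Below, integrals without a written measure are taken with respect to $\rho$ or $\rho\otimes\rho$, norms of functions are those of $L^2(\rho)$, and

$$f[y,y']=\frac{f(y)-f(y')}{y-y'} .$$

We claim that

$$\mathcal E:=\iint(1-T[y,y'])_+^2\quad\text{satisfies}\quad\mathbb E\,\mathcal E\le5\eta,\qquad\text{and}\qquad\mathbb E\|T-y\|^2\le4\eta.\tag{10}$$

The argument is a discrete form of the transport identity of Ledoux and Popescu [12]. Let $\iint'$ denote the integral over pairs in different cells. The omitted pairs have mass $1/N$, and $T[y,y']=0$ on them. Let $\overline V\ge\min V$ be the average of $V$ when each $x_n$ is drawn independently from $\rho$ conditioned on $I_n$. Then

$$\frac{2(V(x)-\overline V)}{\beta N^2}=\frac12\int(T^2-y^2)-\iint{}'\log T[y,y'].$$

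The principal value $\int d\rho(y')/(y-y')=y/2$ gives $\int y(T-y)=\iint(T[y,y']-1)$. With $\psi(t)=t-1-\log t$, it follows that

$$\frac12\|T-y\|^2+\iint{}'\psi(T[y,y'])=\frac{2(V(x)-\overline V)}{\beta N^2}+\frac1N .$$

If $x^*$ minimizes the convex function $V$, then $V(x)-\min V\le(x-x^*)\cdot\nabla V(x)$, and this bound has mean $N$ by eq. (9). The right-hand side above thus has mean at most $2\eta$. Since $\psi(t)\ge\frac12(1-t)_+^2$, eq. (10) follows.

We now construct, for every $j$ with $j\eta\le1$, a random variable $S_j$ such that

$$\|\mathbb E[S_j\delta]-u_j\|\le A\epsilon_j,\qquad \mathbb ES_j^2\le j(1+A\epsilon_j),\qquad \epsilon_j=(j\eta)^{1/24}.\tag{11}$$

It will be the score of a displacement of the levels, as in the Cramér–Rao inequality and in the transport method for log-gases [13]. Put $\tau=(j\eta)^{1/12}$. If $\tau>\frac12$, we may take $S_j=0$, so assume $\tau\le\frac12$.

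First we cut off $u_j$ at the spectral edges. Let $\chi(\theta)$ vanish outside $[\tau,\pi-\tau]$, equal $1$ on $[2\tau,\pi-2\tau]$, and be linear in between. Set $f=\chi\sin j\theta$ and $g=\chi u_j$. Then $\|g-u_j\|\le A\sqrt\tau$. From $|f'|\le3j$ and $|f|\le j\sin\theta$ we obtain $|dg/d\theta|\le4j/\sin\theta$. Hence, for $y<y'$,

$$|g|\le\frac A\tau,\qquad |g(y)-g(y')|\le\min\Big\{\frac L2\,(y'-y),\ L_1\,\rho([y,y'])\Big\},\tag{12}$$

with $L=4j/\sin^2\tau$ and $L_1=2\pi j/\sin^3\tau$.

The generating function $\sum_lu_lt^l=t/(1-yt+t^2)$ shows that $u_l[y,y']=\sum_{i=1}^{l-1}u_i(y)u_{l-i}(y')$. Expand $g=\sum c_lu_l$, so that $f=\sum c_l\sin l\theta$. Then $\sum c_l^2\le1$ and $\sum l^2c_l^2=\frac2\pi\int_0^\pi f'^2d\theta\le j^2(1+A\tau)$. By Cauchy–Schwarz,

$$\|g\|^2+\iint g[y,y']^2=\sum_l l\,c_l^2\le j(1+A\tau).\tag{13}$$

A fixed displacement of each level would have a score of infinite variance for $\beta\le1$, because of close pairs. We therefore adapt $g$ to the spectrum by McShane's formula [14],

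$$\xi(y)=\inf_{y'}\big\{g(y')+L|T(y)-T(y')|\big\}.$$

On $I_n$ this equals $\xi_n(x)=\min_l\{\inf_{I_l}g+L|x_n-x_l|\}$. In particular, $|\xi_n-\xi_l|\le L|x_n-x_l|$. The error $e=g-\xi$ satisfies $0\le e\le2\max|g|$.

To estimate $e$, suppose that $e(y)>t>0$. Then some $y'$ satisfies $g(y)-g(y')>t+L|T(y)-T(y')|$. Let $J$ be the closed interval between $y$ and $y'$. By eq. (12), $\rho(J)>t/L_1$, and $T$ increases by less than $|J|/2$ across $J$. Hence $T[a,b]\le\frac23$ for $a$ in the first eighth of $J$ and $b$ in the last eighth. The semicircle density is concave, so each of these eighths has mass at least $\rho(J)/64$. The square $J\times J$ therefore contributes at least $\rho(J)^2/A$ to $\mathcal E$.

Vitali's covering lemma, applied in the coordinate $\rho([-2,y])$, selects disjoint intervals $J_i$ of this kind with

$$\rho(e>t)\le5\sum_i\rho(J_i)\le\frac{5L_1}{t}\sum_i\rho(J_i)^2\le\frac{AL_1\mathcal E}{t}.$$

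Integrating against $2t\,dt$ up to $2\max|g|$ and using eq. (10), we find

$$\mathbb E\|e\|^2\le Aj\eta/\tau^4=A\tau^8.\tag{14}$$

Now regard $\xi=(\xi_n)$ as a vector field, and define

$$S=\xi\cdot\nabla V-\operatorname{div}\xi,\qquad S_j=\sigma S/\sqrt N .$$

Eq. (9) gives $\mathbb E[S_j\delta]=\mathbb E\xi=g-\mathbb Ee$, which proves the first estimate in eq. (11). For the second we use

$$\mathbb ES^2=\mathbb E\big[\xi^T(\operatorname{Hess}V)\xi+\operatorname{tr}\big((D\xi)^2\big)\big].\tag{15}$$

For a smooth permutation-equivariant field, the quotients $(\xi_n-\xi_l)/(x_n-x_l)$ are smooth, and eq. (15) follows by applying eq. (9) to $S\xi$ and to $(D\xi)\xi$. Our field extends to a bounded, equivariant Lipschitz field on $\mathbb R^N$. Radial mollification preserves these properties and keeps the quotients uniformly bounded, so eq. (15) extends to it by dominated convergence.

Almost everywhere, each row of $D\xi$ has at most two nonzero entries, of modulus $L$. Hence $\operatorname{tr}((D\xi)^2)\le2NL^2$. Let $h(y,y')=|\xi(y)-\xi(y')|/|T(y)-T(y')|$ for points in different cells, and $h=0$ otherwise. Eq. (15) then gives

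$$\mathbb ES_j^2\le\mathbb E\Big[\|\xi\|^2+\iint h^2\Big]+2\sigma^2L^2,$$

and the last term is at most $Aj\tau^8$.

Put $\ell=\tau^6/j$. Since $h\le L$, pairs with $|y-y'|\le\ell$ contribute at most $AL^2\ell$ to $\iint h^2$. For the other pairs we use

$$h=|\xi[y,y']|+h\,(1-T[y,y'])\le|g[y,y']|+|e[y,y']|+L(1-T[y,y'])_+ .$$

The integral of $e[y,y']^2$ over these pairs is at most $A\|e\|^2/\ell$. The triangle inequality and eqs. (10), (13) and (14) yield

$$\Big(\mathbb E\Big[\|\xi\|^2+\iint h^2\Big]\Big)^{1/2}\le\sqrt{j(1+A\tau)}+A\Big(\tau^4+L\sqrt\ell+\frac{\tau^4}{\sqrt\ell}+L\sqrt\eta\Big)\le\sqrt j\,(1+A\tau).$$

This completes the proof of eq. (11).

---

We can now combine the upper and lower estimates. Fix $p\le1/\eta$ and let $\Pi$ project on $u_1,\dots,u_p$. Write

$$\delta_j=\langle u_j,\delta\rangle,\qquad b_j=\mathbb E[S_j\delta],\qquad r_j=\delta_j-S_j/j .$$

Expanding the square and using eq. (11) gives $0\le\mathbb Er_j^2\le\mathbb E\delta_j^2-(1-A\epsilon_j)/j$. The upper bound in eq. (4) gives $\sum_{j\le p}\mathbb E\delta_j^2=\operatorname{tr}\Pi\mathcal C\le H_p$. Since $\sum_{j\le p}\epsilon_j/j\le24\epsilon_p$, we conclude that

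$$\operatorname{tr}\Pi\mathcal C\ge H_p-A\epsilon_p,\qquad\sum_{j\le p}\mathbb Er_j^2\le A\epsilon_p.\tag{16}$$

The first inequality completes (I). Subtracting the bounds (4) at $k$ and at $\lfloor k/2\rfloor$ also gives

$$s_k(\mathcal C)\le A/k\qquad(k\eta\le1).\tag{17}$$

To prove eq. (5), let $B$ map a square-integrable random variable $Y$ to $\mathbb E[Y\delta]$, so that $\mathcal C=BB^*$. Let $R$ map $u_j$ to $r_j$ for $j\le p$ and to zero otherwise. Since $\mathcal Cu_j=B\delta_j=b_j/j+Br_j$,

$$(\mathcal C-\mathcal K)\Pi=\sum_{j\le p}\frac{(b_j-u_j)\otimes u_j}{j}+BR .$$

The sum has trace norm at most $A\epsilon_p$. For $q\le p$, eqs. (16) and (17) give $s_q(R)^2\le A\epsilon_p/q$ and $s_q(B)^2\le A/q$. We use the standard inequalities

$$s_{i+j-1}(Y+Z)\le s_i(Y)+s_j(Z),\qquad s_{i+j-1}(YZ)\le s_i(Y)\,s_j(Z).\tag{18}$$

They give $s_{3q-2}((\mathcal C-\mathcal K)\Pi)\le A\sqrt{\epsilon_p}/q$. By taking adjoints, the same bound holds for $\Pi(\mathcal C-\mathcal K)\Pi^\perp$.

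In the remaining block, $\Pi^\perp\mathcal K\Pi^\perp$ has norm at most $1/p$. By eqs. (4) and (16), the $q$ largest eigenvalues of $\Pi^\perp\mathcal C\Pi^\perp$ sum to at most $H_{p+q}-\operatorname{tr}\Pi\mathcal C\le q/p+A\epsilon_p$. Altogether,

$$s_{7q-6}(\mathcal C-\mathcal K)\le\frac{A\sqrt{\epsilon_p}}{q}+\frac2p .$$

The choice $q=\lceil k/7\rceil$, $p=\lfloor\sqrt{k/\eta}\rfloor$ proves eq. (5).

Next we bound $\kappa_k$. The unitary map $u_j\mapsto\sqrt{2/\pi}\sin j\theta$ turns $\mathcal K$ into $\mathcal D^{-1/2}$, where $\mathcal D=-d^2/d\theta^2$ on $(0,\pi)$ with Dirichlet conditions. Let $\mathcal D_0$ have additional Dirichlet conditions at the ends of the window. It commutes with $P$ and has eigenvalues $(\pi k/\Theta)^2$ inside the window. Moreover, $\mathcal D^{-1}-\mathcal D_0^{-1}$ is nonnegative and has rank at most two. The square root is operator monotone, so $P\mathcal KP\ge P\mathcal D_0^{-1/2}P$. On the other hand, $(P\mathcal KP)^2\le P\mathcal D^{-1}P$. These two inequalities give the bounds on $\kappa_k$ in eq. (6).

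The numbers $\Lambda_k/\sigma^2$ are the eigenvalues of $P\mathcal CP$. Take $q=\lceil k(k\eta)^{1/192}\rceil$. As $k\eta\to0$, eqs. (5) and (18) give

$$\kappa_{k+q-1}-o(1/k)\le\Lambda_k/\sigma^2\le\kappa_{k-q+1}+o(1/k).$$

If $q=1$, this is the claim. Along any subsequence with $q>1$ we have $k\to\infty$ and $q/k\to0$, so $\kappa_{k\pm(q-1)}\sim\kappa_k$. This proves (II).

For fixed $\beta$, the number $1/\eta$ is proportional to $N$, so eq. (17) and monotonicity give $\Lambda_j\le A'\sigma^2/j$ for all $j$. Use this bound for $j>\varepsilon N$ and eq. (6) for $j\le\varepsilon N$, and then let $\varepsilon\to0$. For $k\to\infty$ and $k/N\to0$ we obtain

$$\Lambda_k\sim\frac{\sigma^2\Theta}{\pi k},\qquad\sum_{j>k}\Lambda_j\sim\frac{\sigma^2\Theta}{\pi}\log\frac Nk.\tag{19}$$

---

In the Poisson case, the exponent $2$ reflects the classical Brownian-bridge limit of sample quantiles. We need it uniformly in $k$. Write $x_n=Q(U_n)$, where the $U_n$ are ordered uniform variables, and put $D_n=U_n-U_{n-1}$. For $n\in W$,

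$$x_n-x_{n-1}=Q'(n/N)D_n+Y_n,\qquad\mathbb EY_n^2\le A'N^{-3}.\tag{20}$$

Indeed, if $U_{n-1}$ and $U_n$ lie in $[\alpha/2,(1+\alpha')/2]$, Taylor's formula gives $|Y_n|\le A'(|U_n-n/N|+D_n)D_n$. The beta distributions give $\mathbb E|U_n-n/N|^4\le AN^{-2}$ and $\mathbb ED_n^4\le AN^{-4}$. The complementary event has exponentially small probability, and it is negligible because $\mathbb Ex_n^4\le A'N$.

Identify a centered random vector $z$ with the operator $Y\mapsto\mathbb E[Yz]$, whose squared singular values are the covariance eigenvalues. Up to a term of rank one, the levels are obtained from their spacings by the lower triangular matrix $\mathbf J$ of ones. In dimension $d$,

$$s_j(\mathbf J)=\Big[2\sin\frac{(2j-1)\pi}{4d+2}\Big]^{-1}.\tag{21}$$

The centered vector $(Y_n)$ has Hilbert–Schmidt norm at most $A'/N$. By eq. (18), its contribution to the levels has $j$th singular value at most $A'j^{-3/2}$.

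The covariance of $(D_n)$ is the identity divided by $(N+1)(N+2)$, up to rank one. It remains to study $\mathbf J\operatorname{diag}(Q'(n/N))/N$, whose $j$th singular value is at most $A'/j$. Split the window into a fixed number of consecutive blocks. Deleting the entries that connect different blocks is a perturbation of bounded rank. In each block, compare $Q'$ with its maximum and minimum and apply eq. (21). Refining the partition shows that the number of singular values above $t$ is asymptotic to

$$\frac1{\pi t}\int_\alpha^{\alpha'}Q'(u)\,du=\frac{\Delta}{\pi t}\qquad(t\to0,\ Nt\to\infty).$$

The remainder is negligible by eq. (18), at the cost of shifting the index by an arbitrarily small fraction. Hence, for $k\to\infty$ and $k/N\to0$,

$$\Lambda_k\sim\frac{\Delta^2}{\pi^2k^2},\qquad\Lambda_j\le\frac{A'}{j^2}\quad(j\ge k).\tag{22}$$

---

We turn to a finite number of spectra. Under the assumptions of (III), we show for both ensembles that

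$$\lambda_k\sim\Lambda_k+\frac1M\sum_{j>k}\Lambda_j\tag{23}$$

in probability. That many weak modes act as an additive constant is a familiar idea in high-dimensional statistics [15], and sampled power-law spectra have been analysed in Gaussian factor models [16]. Our mode amplitudes are neither Gaussian nor independent, so we use log-concavity instead.

In both ensembles the ordered levels have a log-concave density, and by Prékopa's theorem so do their linear images (see also [17]). Klartag [18] proved that a centered log-concave vector $w\in\mathbb R^d$ with identity covariance satisfies a Poincaré inequality with constant at most $A\log(2d)$. We need only the consequence

$$\operatorname{Var}|w|^2\le Ad^{3/2}.\tag{24}$$

From the preceding estimates we also know that $\Lambda_j\le A'\Lambda_k\,k/j$ for $j\ge k$, and that $\Lambda_{\lfloor tk\rfloor}/\Lambda_k\to t^{-\gamma}$ for fixed $t>0$.

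Subtract the mean spectrum from each row of $\mathbf X$. This is a change of rank one, and we call the result $\mathbf Z$. In the eigenbasis of the covariance, a row of $\mathbf Z$ has coordinates $\sqrt{\Lambda_j}\,w_j$, where $w$ is centered and log-concave with identity covariance. Fix a small $\varepsilon>0$ and a large integer $\nu$, and put $p=\nu k$. Split the $M\times M$ matrix $\mathbf Z\mathbf Z^T/M$ as $\mathbf G_1+\mathbf G_2$, according to $j\le p$ and $j>p$.

The nonzero eigenvalues of $\mathbf G_1$ are those of $\boldsymbol\Lambda^{1/2}\widehat{\boldsymbol\Sigma}\boldsymbol\Lambda^{1/2}$, where $\boldsymbol\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_p)$ and $\widehat{\boldsymbol\Sigma}$ is the sample second-moment matrix of $(w_j)_{j\le p}$. Eq. (24) gives

$$\mathbb E\|\widehat{\boldsymbol\Sigma}-\mathbf I\|_{\rm HS}^2\le Ap^2/M=o(k).$$

With probability tending to one, $\widehat{\boldsymbol\Sigma}-\mathbf I$ therefore has at most $\varepsilon k$ eigenvalues outside $[-\varepsilon,\varepsilon]$.

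For the other part, write $\mathbf G_2=(t_p/M)\mathbf I+\boldsymbol\Xi$, with $t_p=\sum_{j>p}\Lambda_j$. Treating off-diagonal and diagonal entries separately,

$$\mathbb E\|\boldsymbol\Xi\|_{\rm HS}^2\le\sum_{j>p}\Lambda_j^2+\frac1M\operatorname{Var}\sum_{j>p}\Lambda_jw_j^2 .$$

The first term is at most $A'\Lambda_k^2k/\nu$. For the second, set $\Lambda_l=0$ for $l>|W|$ and write

$$\sum_{j>p}\Lambda_jw_j^2=\sum_{l>p}(\Lambda_l-\Lambda_{l+1})\sum_{p<j\le l}w_j^2 .$$

By eq. (24) and summation by parts, its standard deviation is at most $A\sum_{l>p}\Lambda_l(l-p)^{-1/4}\le A'\Lambda_kk^{3/4}$. The second term is thus $o(\Lambda_k^2k)$. By Markov's inequality, $\boldsymbol\Xi$ has at most $\varepsilon k$ eigenvalues outside $[-\varepsilon\Lambda_k,\varepsilon\Lambda_k]$, except with probability at most $A'/(\nu\varepsilon^3)+o(1)$.

When both events occur, Weyl's inequalities give, with $q=2\lceil\varepsilon k\rceil+1$,

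$$(1-\varepsilon)\Lambda_{k+q}-\varepsilon\Lambda_k\le\lambda_k-\frac{t_p}{M}\le(1+\varepsilon)\Lambda_{k-q}+\varepsilon\Lambda_k .$$

Also, $(t_k-t_p)/M\le p\Lambda_k/M=o(\Lambda_k)$. Taking the limit in (III), then $\nu\to\infty$, and then $\varepsilon\to0$ proves eq. (23). Inserting eq. (19) gives eq. (8). In the Poisson case, eq. (22) shows that the second term of eq. (23) is $O(\Lambda_kk/M)$, which gives eq. (7). This proves (III).

---

The same estimates identify the trend modes. Take the complete spectrum of a Gaussian ensemble, and let first $M\to\infty$ and then $\eta\to0$. In the first limit, $\mathbf X^T\mathbf X/(M\sigma^2)$ becomes

$$\mathcal C+N\sigma^{-2}\,\mathbb ET\otimes\mathbb ET .$$

By eqs. (5) and (10), $\mathcal C\to\mathcal K$ in norm and $\mathbb ET\to u_2=y$, while $N\sigma^{-2}\to\infty$. One eigenvalue therefore diverges, with eigenvector tending to $u_2$. Taking the Schur complement in that direction shows that the other eigenvalues and eigenvectors tend to those of $\mathcal K$ on $u_2^\perp$. Thus

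$$\lambda_1\sim N,\qquad\lambda_2\sim\sigma^2,\qquad\lambda_k\sim\sigma^2/k\quad(k\ge3\text{ fixed}),\tag{25}$$

with modes $u_2$, $u_1$ and $u_k$, respectively. Only the first two are monotonic, in agreement with the count in ref. [3]. They play different roles, however. The first is the mean spectrum. The second is a random rigid shift, whose variance in this limit is only three times that of the next mode.

Two practical consequences follow. First, within the range of (III), the Poisson diagram is independent of $M$, but the Gaussian diagram is so only when $k\log(N/k)\ll M$. Beyond that scale it flattens, so a fitted exponent below $1$ can result from sampling alone. Second, discarding the spectral edges matters. For the Gaussian ensembles it only multiplies the amplitude by $\Theta/\pi$. For an untrimmed Poisson spectrum with standard Gaussian density, however, the leading covariance eigenvalues are known to approach $1,\frac12,\frac13,\dots$ [19]. Up to scale, this is the same sequence that (II) gives for the GOE.

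---

In summary, the scree laws observed in ref. [3] hold for every large mode index that is small compared with $N$ and $M$, with the amplitudes and the sampling correction given in eqs. (7) and (8). For the Gaussian ensembles, the harmonic sequence known from the limit $\beta\to\infty$ bounds all partial sums of the covariance eigenvalues at every $N$ and $\beta$. It is asymptotically exact for all $k\ll\min(N,\beta N)$. The error exponents in eqs. (4) and (5) have not been optimized and are too small to give useful error bars at typical matrix sizes. We have not treated modes with $k$ comparable to $N$ or $M$, the regime $k\gtrsim\beta N$ at small $\beta$, or matrices with non-Gaussian entries.

---

[1] M. L. Mehta, *Random Matrices*, 2nd ed. (Academic Press, 1991).

[2] J. M. G. Gómez, R. A. Molina, A. Relaño and J. Retamosa, Phys. Rev. E **66**, 036209 (2002).

[3] R. Fossion, G. Torres Vargas and J. C. López Vieyra, *Random Matrix Spectra as a Time Series*, arXiv:1311.5553.

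[4] *Normal mode analysis of disordered random-matrix ensembles*, arXiv:1401.0867; *Normal mode analysis of spectra of random networks*, arXiv:1911.05231.

[5] R. Berkovits, arXiv:2107.04353, arXiv:2208.11008 and arXiv:2303.04755; W.-J. Rao, arXiv:2110.05120.

[6] A. Relaño et al., Phys. Rev. Lett. **89**, 244102 (2002); E. Faleiro et al., Phys. Rev. Lett. **93**, 244101 (2004); R. Riser, V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. **118**, 204101 (2017); P. Tian, R. Riser and E. Kanzieper, arXiv:2604.17150.

[7] A. Andersen, A. D. Jackson and H. J. Pedersen, *Rigidity and Normal Modes in Random Matrix Spectra*, arXiv:nucl-th/9812037.

[8] I. Dumitriu and A. Edelman, arXiv:math-ph/0403029; S. Andraus, K. Hermann and M. Voit, arXiv:2009.01418; F. Nakano, K. D. Trinh and Z. Wang, arXiv:2603.01356.

[9] K. Johansson, Duke Math. J. **91**, 151 (1998); P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. **390**, 1017 (2022). For $N$-dependent $\beta$, see C. Dworaczek Guera, G. Lambert and L. Peilen, arXiv:2609.25301.

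[10] D. Chafaï and J. Lehec, arXiv:1805.00708.

[11] M. Lassalle, C. R. Acad. Sci. Paris Sér. I **313**, 579 (1991).

[12] M. Ledoux and I. Popescu, arXiv:0903.3761.

[13] F. Bekerman, T. Leblé and S. Serfaty, Electron. J. Probab. **23**, no. 115 (2018); J. Boursier, arXiv:2112.05881.

[14] E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934).

[15] K. Yata and M. Aoshima, J. Multivariate Anal. **105**, 193 (2012); P. L. Bartlett, P. M. Long, G. Lugosi and A. Tsigler, Proc. Natl. Acad. Sci. USA **117**, 30063 (2020).

[16] P. Fleig, arXiv:2610.39013.

[17] S. G. G. Johnston, arXiv:2601.04869.

[18] B. Klartag, *Logarithmic bounds for isoperimetry and slices of convex sets*, Ars Inveniendi Analytica, Paper No. 4 (2023).

[19] M. A. Stephens, Biometrika **62**, 23 (1975).
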